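\documentclass{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}

\title[A short proof of topological uniqueness for self-expanders]{A short proof of topological uniqueness for self-expanders of small entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein and Wang showed that the self-expanders asymptotic to a regular cone of small entropy form a single isotopy class. We give a short proof in which the cone is never perturbed and Almgren--Pitts theory is replaced by an elementary argument with sets of finite perimeter.
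\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$. By a \emph{hypersurface} we mean a properly embedded, possibly disconnected, smooth $n$-dimensional submanifold of $\R^{n+1}$. A hypersurface $\Sigma$, with unit normal $\n$ and mean curvature $H=\Div_\Sigma\n$, is a \emph{self-expander} when its \emph{expander mean curvature}
$$
H^E=H+\tfrac12\,\x\cdot\n
$$
vanishes. This says that $\{\sqrt t\,\Sigma\}_{t>0}$ is a mean curvature flow. The Colding--Minicozzi \emph{entropy} \cite{CM} of a hypersurface, or of a varifold, is
$$
\lambda[\Sigma]=\sup_{\mathbf{y}\in\R^{n+1},\,\tau>0}\,(4\pi\tau)^{-\frac n2}\int_\Sigma e^{-\frac{|\x-\mathbf{y}|^2}{4\tau}}\,d\cH^n.
$$
By Stone \cite{Stone}, the numbers $\lambda[\mathbb{S}^m\times\R^{n-m}]=\lambda[\mathbb{S}^m]$, $1\leq m\leq n$, are less than $2$ and decrease with $m$.

A cone $\cC$ is \emph{$C^k$-regular} if its link is a closed embedded $C^k$ hypersurface of $\mathbb{S}^n$. A hypersurface $\Sigma$ is \emph{$C^k$-asymptotic} to $\cC$ if $\rho\Sigma\to\cC$ in $C^k_{loc}(\R^{n+1}\setminus\{\mathbf{0}\})$ as $\rho\to0^+$. Self-expanders asymptotic to the same cone can have different topologies \cite{AIC,BWDegree}. Bernstein and Wang \cite{BW} proved that this requires at least the entropy of a cylinder.

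\begin{thm}[Bernstein--Wang]\label{MainThm}
Let $k\geq2$ and $2\leq n\leq 6$, and let $\cC\subset\R^{n+1}$ be a $C^{k+1}$-regular cone with
$$
\lambda[\cC]<\lambda[\mathbb{S}^{n-1}\times\R].
$$
Any two self-expanders $\Gamma_1,\Gamma_2$ that are $C^{k+1}$-asymptotic to $\cC$ are $C^k$ a.c.-isotopic with fixed cone.
\end{thm}

The notion of isotopy is recalled in Section \ref{IsotopySec}. In higher dimensions singular minimal cones have to be taken into account. Let $\Lambda_n$ be the supremum of the $\Lambda\in(1,2)$ such that, for $3\leq l\leq n$, every regular minimal cone in $\R^{l+1}$ of entropy less than $\Lambda$ is flat. Set
$$
\Lambda_n^*=\begin{cases}\lambda[\mathbb{S}^{n-1}\times\R], & 2\leq n\leq 6,\\ \min\{\Lambda_n,\lambda[\mathbb{S}^{n-1}\times\R]\}, & n\geq 7.\end{cases}
$$

\begin{thm}[Bernstein--Wang]\label{AllThm}
For all $k,n\geq2$, the conclusion of Theorem \ref{MainThm} holds for every $C^{k+1}$-regular cone $\cC\subset\R^{n+1}$ with $\lambda[\cC]<\Lambda_n^*$.
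\end{thm}

We give a new proof of both theorems. The only earlier proof we know is that of \cite{BW}. It orders the self-expanders, finds an unstable one between two adjacent stable ones, and flows it to each of them. The unstable self-expander comes from a non-compact version of Almgren--Pitts theory, developed in \cite{BWRel,BWMinMax}. That theory needs strictly stable endpoints, so the cone is first made generic using the Banach manifold of self-expanders and its compactness properties \cite{BWBanach,BWCompact}. The isotopy is then carried back to the original cone. Among later works, Bernstein, Chen and Wang \cite{BCW} construct the flow lines without an entropy bound, and Yao \cite{Yao} proves actual uniqueness under a stronger smallness assumption.

We keep the ordering and the monotone flow from \cite{BW}, but use no result of the papers just mentioned. There are two simplifications.

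The first is an elementary mountain pass theorem, Proposition \ref{PassProp}. We cover space by finitely many small cells and join two regions by finite chains, changing one cell at a time. Because the cover is fixed, $L^1$ compactness produces a region that truly minimizes in small balls, either everywhere or away from three cells. No pull-tight procedure, almost minimizing varifolds or replacements are needed, and neither is the Schoen--Simon theory.

The second is that the flow can be started from any self-expander that is not a strict local minimizer, whether or not it is stable (Proposition \ref{PushProp}). This is exactly the case the mountain pass theorem leaves open. Hence genericity plays no role, and neither does the spectral theory of the stability operator.

Several ideas are borrowed. The resulting alternative, either a third equilibrium or a monotone connection, is modeled on that of Dancer and Hess \cite{DH} for order-preserving systems. Discrete sweepouts, and the commuting of changes made in disjoint sets, go back to Almgren and Pitts \cite{Pitts}; see \cite{CLS} for another use of $L^1$ compactness in min-max. The relative energy was studied in \cite{DS,BWRel}, and the construction of self-expanders by minimization is due to Ilmanen and Ding \cite{Ding}. The use of a penalized minimizer to pass from $L^1$ to $C^1$ closeness is in the spirit of \cite{WhiteMinimax,AFM}. One-sided minimization for monotone flows is due to White \cite{WhiteSize}.

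Section \ref{BackgroundSec} lists the general results we quote and draws some routine consequences. Section \ref{BarrierSec} defines the relative energy and places a stable self-expander above any two given ones. Section \ref{FlowSec} treats the monotone flow, and Section \ref{PushSec} constructs its initial data. The mountain pass theorem is in Section \ref{PassSec}, and Section \ref{ProofSec} combines these results.

\section{Background and notation}\label{BackgroundSec}

Throughout, $\cC$, $\Gamma_1$ and $\Gamma_2$ are as in Theorem \ref{AllThm}, which contains Theorem \ref{MainThm}.

\subsection{Basic notions}

Write $r=|\x|$ and $w=e^{r^2/4}$. A \emph{region} is a subset of $\R^{n+1}$ of locally finite perimeter, taken modulo null sets; see \cite{Maggi}. For a region $F$, we regard the reduced boundary $\partial F$ as a multiplicity one varifold, with area measure $\mu_F$ and outward normal $\n$. Set
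$$
P(F;O)=\int_O w\,d\mu_F\quad\text{and}\quad\vol(F)=\int_F w\,dx.
$$
We often use the submodularity inequality
\begin{equation}\label{SubEqn}
\mu_{F\cap G}+\mu_{F\cup G}\leq\mu_F+\mu_G.
\end{equation}
A region is \emph{smooth} if it is an open set lying on one side of its boundary, and this boundary is a hypersurface. Regions converge in $L^1_{loc}$. They converge \emph{smoothly}, or \emph{in $C^1_{loc}$}, if their boundaries also converge in that sense with multiplicity one.

For a smooth weight $f>0$, a varifold is \emph{$f$-stationary} if it is critical for the $f$-weighted area. Its regular part is \emph{stable} if the second variation is nonnegative for compactly supported variations. Self-expanders are the $w$-stationary hypersurfaces. The second variation in the direction $\phi\n$ is a quadratic form that takes the same value at $\phi$ and $|\phi|$. Thus stability may be tested with variations to one side.

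Fix an open cone $K$ that is bounded by $\cC$ and lies on one side of it. A region $F$ is \emph{conical} if $\rho F\to K$ and $\mu_{\rho F}\to\mu_K$ as $\rho\to0^+$. Let $\cE$ be the set of smooth conical regions bounded by self-expanders, and let $\cE_S\subset\cE$ consist of those with stable boundary. Hypersurfaces bound modulo $2$, so $\Gamma_i=\partial\Omega_i$ with $\Omega_i\in\cE$ for $i=1,2$. Every statement below has a mirror image, obtained by replacing $K$ and all other regions by their complements.

A self-expander has no closed component, as one sees at a maximum of $r$. If $V$ is a $w$-stationary integral varifold, then $\sqrt t\,V$ is a Brakke flow, so Huisken's monotonicity formula \cite{Huisken} gives
\begin{equation}\label{EntropyEqn}
\lambda[V]\leq\lambda[\cC]<\Lambda_n^*<2\quad\text{whenever }\mu_{\rho V}\to\mu_K\text{ as }\rho\to0^+.
\end{equation}
Recall also that entropy is lower semicontinuous and controls densities and area ratios.

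\subsection{Quoted results}

Besides basic facts about sets of finite perimeter and the maximum principle, we rely on the following.

\begin{enumerate}
\item[(R1)] (Allard \cite{Allard}; see \cite{Simon}.) Integral varifolds with locally uniformly bounded mass and first variation subconverge to an integral varifold. If their mean curvatures are locally uniformly bounded, then the supports converge as well. In that case, wherever the limit is a multiplicity one hypersurface, they are eventually $C^{1,\alpha}$ graphs converging in $C^1$. An integral varifold of bounded mean curvature is a $C^{1,\alpha}$ graph near any point of density close enough to $1$. For $f$-stationary varifolds the graphs and the convergence are smooth.

\item[(R2)] (White \cite[Theorem 3.3]{WhiteMod2}.) If $F_j\to F$ and $\partial F_j\to V$ in an open set, with locally uniformly bounded first variation, then $V$ and $\partial F$ agree modulo $2$ there. In particular, they are equal if $V$ has multiplicity less than $2$.

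\item[(R3)] (\cite[\S7]{Ilmanen}, \cite[\S4]{WhiteMod2}, \cite{WhiteStrata}.) Integral Brakke flows with locally uniformly bounded mass subconverge to an integral Brakke flow. At almost every time, a subsequence of the slices converges with locally uniformly bounded first variation. Entropy does not increase along a flow. At negative times a tangent flow has the form $\sqrt{-t}\,V$, where $V$ is $w^{-1}$-stationary.

\item[(R4)] (White \cite{WhiteReg}.) If smooth flows on a time interval $(a,b]$ converge to a Brakke flow that agrees at almost every time with a smooth multiplicity one flow, then they converge smoothly on $(a,b]$. A smooth flow on $(a,b)$ has bounded curvature near $(x,b)$ if a tangent flow there is a multiplicity one hyperplane.

\item[(R5)] (Ecker--Huisken \cite{EH}.) A hypersurface whose curvature is bounded, together with its derivatives, has a smooth mean curvature flow, which continues as long as the curvature stays bounded.

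\item[(R6)] (Simons \cite{Simons}.) For $2\leq l\leq6$, a stable regular minimal cone in $\R^{l+1}$ is flat.

\item[(R7)] (Huisken, Colding--Minicozzi \cite[Theorem 0.17]{CM}.) A connected $w^{-1}$-stationary hypersurface with polynomial area growth and $H\geq0$ is a rotation of $\sqrt{2m}\,\mathbb{S}^m\times\R^{n-m}$, $1\leq m\leq n$, or a hyperplane through $\mathbf{0}$.
\end{enumerate}

\subsection{One-sided minimization and regularity}

A region $F$ is \emph{inward minimizing} in a ball $B$ if $P(F;B)\leq P(G;B)$ whenever $G\subset F$ and $F\setminus G\Subset B$. We use the same term for weights other than $w$.

This property passes to limits $F_j\to F$ along which the weights converge uniformly. Indeed, choose a ball $B'$ with $F\setminus G\Subset B'\Subset B$ and let $G'=G\cup(\R^{n+1}\setminus B')$. Comparing $F_j$ with $F_j\cap G'$ and using \eqref{SubEqn} gives $P(F_j\cup G';B)\leq P(G';B)$. Lower semicontinuity then gives $P(F;B')\leq P(G;B')$.

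\begin{lem}\label{CutLem}
Let $U$ be a smooth region. Every point is the center of a ball $B$ such that:
\begin{enumerate}
\item if $H^E\geq0$ on $\partial U$, then $P(F\cap U;B)\leq P(F;B)$ whenever $F\setminus U\Subset B$;
\item if $H^E\leq0$ on $\partial U$, then $P(F\cup U;B)\leq P(F;B)$ whenever $U\setminus F\Subset B$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove (1) at a point $p\in\partial U$. The normal graph of $t\phi$ has expander mean curvature $H^E-tL\phi+O(t^2)$, where $L=\Delta_{\partial U}+\frac12\x\cdot\nabla_{\partial U}+|A|^2-\frac12$. For $M$ large, $\phi=1-M|\x-p|^2$ satisfies $\phi>0>L\phi$ near $p$. The graphs with $t\geq0$ small therefore foliate the outer side of a neighborhood of $p$, and their unit normal $\mathbf{Y}$ satisfies $\Div(w\mathbf{Y})\geq0$. Apply the divergence theorem on $F\setminus U$.
\end{proof}

\begin{lem}\label{RegLem}
Let $F$ be a region such that $\partial F$ is $f$-stationary for some weight $f$ and $\lambda[\partial F]<\Lambda_n^*$. Then $F$ is smooth if either of the following holds:
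\begin{enumerate}
\item the regular part of $\partial F$ is stable away from a finite set;
\item for some smooth weight, $F$ is inward minimizing in a ball about each point.
\end{enumerate}
\end{lem}

\begin{proof}
Every tangent cone, and every iterated tangent cone, is stationary and has entropy less than $\Lambda_n^*$. By (R2) it is the boundary of a region. Its regular part is stable away from the vertex: in case (1) by the smooth convergence in (R1), and in case (2) because the region is inward minimizing.

Suppose there is a singular point. By (R1) and Federer's dimension reduction, some iterated tangent cone is $C\times\R^{n-l}$, where $l\geq1$ and $C\subset\R^{l+1}$ is a regular minimal cone other than a hyperplane. If $l=1$, then $C$ consists of an even number of rays, fewer than four, and stationarity makes it a line. If $l\geq2$, then $C$ is flat. This is clear for $l=2$, and otherwise follows from (R6) when $n\leq6$ and from the definition of $\Lambda_n$ when $n\geq7$. Any two equators of $\mathbb{S}^l$ meet, so $C$ is a hyperplane. In both cases we have a contradiction.
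\end{proof}

\subsection{Behavior at infinity}

If $|x_j|\to\infty$, then a subsequence of $K-x_j$ converges to a region $K_\infty$ that is a half-space, empty, or all of $\R^{n+1}$. A family of regions has \emph{uniform ends} if $F_j-x_j\to K_\infty$ smoothly for every such convergent sequence and all $F_j$ in the family.

\begin{lem}\label{EndsLem}
Fix $R_0>0$. The following regions form a family with uniform ends:
\begin{enumerate}
\item conical regions whose boundary is $w$-stationary outside $\bar B_{R_0}$;
\item the regions $t^{-1/2}F_t$, where $\{\partial F_t\}_{1\leq t<T}$ is a smooth mean curvature flow and $F_1$ is as in (1).
\end{enumerate}
\end{lem}

\begin{proof}
Each of these regions is the last slice of an $L^1_{loc}$-continuous family $\{G_t\}_{0\leq t\leq1}$ with $G_0=K$ whose boundaries form a Brakke flow outside $\bar B_{R_0}$. In case (1) take $G_t=\sqrt t\,F$. In case (2) join $\{\sqrt t\,F_1\}_{t\leq1}$ to the given flow and rescale.

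Take a sequence of such families and translate the $j$th by $-x_j$. Comparison with shrinking spheres gives local mass bounds. It also shows that, for each $t$, the translated regions converge to $K_\infty$. Hence any limit Brakke flow satisfies $\mu_t\geq\mu_{K_\infty}=\mu_0$. As entropy does not increase, $\mu_t=\mu_{K_\infty}$ for all $t$.

By upper semicontinuity of Gaussian density and (R1), the regions in (1) are therefore smooth outside a fixed ball. So all the flows are smooth outside that ball, and (R4) applies.
\end{proof}

In particular $\cE$ has uniform ends. Let $\Omega\in\cE$ and $\Gamma=\partial\Omega$, and let $d$ be the signed distance to $\Gamma$, negative in $\Omega$. Then $\Gamma$ has a tubular neighborhood of uniform width and $|A|\to0$ at infinity. Outside a compact set, $d$ is smooth on $\{|d|<3\}$, and there $\nabla^2d\to0$ as $r\to\infty$. In terms of the curvatures at the nearest point of $\Gamma$,
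\begin{equation}\label{DistEqn}
\x\cdot\nabla d=d-2H\quad\text{and}\quad
\Delta d+\tfrac12\x\cdot\nabla d=\Big(\frac12-\sum_{i=1}^n\frac{\kappa_i^2}{1+d\kappa_i}\Big)d.
\end{equation}
If $F$ ranges over a family with uniform ends, then, outside a fixed compact set, $\partial F$ is the normal graph of a function $u$ on $\Gamma$. Moreover, $|u|+|\nabla_\Gamma u|\to0$ at infinity uniformly in $F$, and $F$ lies on the same side as $\Omega$. In particular $F$ is conical.

\subsection{Isotopy}\label{IsotopySec}

A \emph{$C^k$ a.c.-isotopy with fixed cone} from $\Gamma_1$ to $\Gamma_2$ is a path $\mathbf{F}(t)$ of $C^k$ embeddings of $\Gamma_1$, running from the inclusion to a parametrization of $\Gamma_2$, with two properties \cite{BW}. First, it is continuous in the norm $\sum_{i\leq k}\sup(1+r)^{i-1}|\nabla_{\Gamma_1}^i\mathbf{f}|$. Second, each $\mathbf{F}(t)$ blows down in $C^k_{loc}$ to a homogeneous embedding of $\cC$ that preserves every ray. The second property holds if
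\begin{equation}\label{DecayEqn}
|\nabla_{\Gamma_1}^i(\mathbf{F}(t)-\x)|=o(r^{1-i})\quad\text{for }0\leq i\leq k.
\end{equation}

It is easier to work with the following relation. Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $F$ be a smooth region such that $\{F\}$ has uniform ends. Near infinity $\partial F$ is the graph of a function $u$ on $\Gamma_1$. We \emph{truncate} $\partial F$ by replacing $u$ with $\chi(r/R)u$, for $R$ large. Write $F\sim G$ if the truncations of $\partial F$ and $\partial G$ differ by a compactly supported smooth isotopy of $\R^{n+1}$. Linear interpolation of graphs shows that this equivalence relation does not depend on $R$.

\begin{lem}\label{IsotopyLem}
The following hold.
\begin{enumerate}
\item If smooth regions $F_j$ have uniform ends and converge in $C^1_{loc}$ to a smooth region $F$, then $F$ is conical and $F_j\sim F$ for large $j$.
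\item If $\Omega_1\sim\Omega_2$, then $\Gamma_1$ and $\Gamma_2$ are $C^k$ a.c.-isotopic with fixed cone.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the family still has uniform ends when $F$ is added, so a single $R$ serves for all the truncations. The truncation of $\partial F_j$ is then the graph of a compactly supported, $C^1$-small function over that of $\partial F$.

For (2), write the ends of $\Gamma_2$ as the graph of $u$ over $\Gamma_1$. Both $\rho\Gamma_1$ and $\rho\Gamma_2$ converge to $\cC$ in $C^{k+1}_{loc}$, so their normals converge in $C^k_{loc}$. The implicit function theorem gives $|\nabla^i_{\Gamma_1}(u\n)|=o(r^{1-i})$ for $i\leq k$. Since $\Gamma_1$ is its own truncation, a compactly supported isotopy carries it to the truncation of $\Gamma_2$. Continue through the graphs of $\big((1-t)\chi(r/R)+t\big)u$. Outside a compact set this second path is $\x+tu\n$, so it is continuous in the required norm and satisfies \eqref{DecayEqn}.
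\end{proof}

\section{A barrier and the relative energy}\label{BarrierSec}

This section shows that any two self-expanders lie on one side of a stable one.

\begin{prop}\label{UpperProp}
For any $\Omega,\Omega'\in\cE$ there is an element of $\cE_S$ that contains $\Omega\cup\Omega'$.
\end{prop}

We begin with an explicit barrier.

\begin{lem}\label{BarrierLem}
For any $\Omega,\Omega'\in\cE$ there is a smooth region $U\supset\Omega\cup\Omega'$ such that $H^E>0$ on $\partial U$ and
\begin{equation}\label{ThinEqn}
\int_{(U\setminus\Omega)\cap\partial B_\rho}w\,d\cH^n\leq C(1+\rho)^{-\frac32}\quad\text{for all }\rho>0.
\end{equation}
In particular $\vol(U\setminus\Omega)<\infty$ and, by symmetry, $\vol(\Omega\sd\Omega')<\infty$.
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\partial\Omega$. Choose a smooth nondecreasing $\theta$ with $\theta(s)=s+s^2$ on $[0,1]$ and $\theta=3$ on $[2,\infty)$. For $R$ large set
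$$
\psi(r)=3\,(R/r)^{n+\frac12}\,e^{\frac{R^2-r^2}{4}},\qquad g=\theta(d)-\psi(r)\ \text{ on }\{d\geq0\},
$$
and let $U=\bar\Omega\cup B_R\cup\{g<0\}$. On $\{g\geq0\}$ we have $d>0$ and $r\geq R$. Since $\x\cdot\nabla d$ is bounded on $\{0\leq d<3\}$, the vectors $\nabla d$ and $\nabla r$ are independent there when $r\geq R$. So $g$ is smooth with $\nabla g\neq0$ near $\{g\geq0\}$, and $U$ is smooth with boundary $\{g=0\}$.

Let $\nu=\nabla g/|\nabla g|$ and $\cL f=\Delta f-\nabla^2f(\nu,\nu)+\frac12\x\cdot\nabla f$. The level sets of $g$ have $H^E=\cL g/|\nabla g|$. A direct computation gives
$$
\cL\psi=\Big(\frac14+O(r^{-2})\Big)\psi-\Big(\psi''-\frac{\psi'}r\Big)\frac{(\x\cdot\nu)^2}{r^2}\leq\Big(\frac13-\frac{(\x\cdot\nu)^2}{4}\Big)\psi.
$$
Suppose first that $g\geq0$ and $d\leq1$. Put $b=1-(\nu\cdot\nabla d)^2$, so that $|\nabla^2d(\nu,\nu)|\leq b|\nabla^2d|$. By \eqref{DistEqn}, for $R$ large,
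$$
\cL\theta(d)\geq(1+2d)\Big(\frac25d-b|\nabla^2d|\Big)+2b\geq\frac25\theta(d)\geq\frac25\psi.
$$
Hence $\cL g>0$. Suppose next that $g=0$ and $d\geq1$. Then $\psi\geq2$ and $|\psi'|\geq r$, while $\nabla\theta(d)$ and $\cL\theta(d)$ are bounded independently of $R$. So $\x\cdot\nu\geq r/2$ and $\cL g\geq r^2/8-C>0$. Thus $H^E>0$ on $\partial U$.

On $\bar\Omega'\setminus\Omega$ we have $d\to0$ at infinity, and we may assume $d\leq1$ outside $B_R$. If $g$ were positive somewhere on this set, it would have a positive maximum. There $\partial\Omega'$ would touch, from inside, a level set of $g$ with $H^E>0$, which is impossible. Hence $\Omega'\subset U$.

Finally, for large $\rho$ the set $(U\setminus\Omega)\cap\partial B_\rho$ lies in $\{0\leq d\leq\psi(\rho)\}$. This is a collar of $\partial\Omega\cap\partial B_\rho$ of area at most $C\rho^{n-1}\psi(\rho)$, which gives \eqref{ThinEqn}.
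\end{proof}

Fix $\Omega\in\cE$, with signed distance $d$. Let $\N=\zeta(d)\nabla d$, where $0\leq\zeta\leq1$ is a cutoff of small support that equals $1$ near $0$. By \eqref{DistEqn}, the function $q=w^{-1}\Div(w\N)$ is bounded. To a region $F$ we associate the nonnegative measure
$$
e_F=(1-\N\cdot\n)\,w\,\mu_F.
$$
Since $e_\Omega=0$, the divergence theorem gives, for $\phi\in C^1_c(\R^{n+1})$,
\begin{equation}\label{CalibEqn}
\int\phi w\,d\mu_F-\int\phi w\,d\mu_\Omega=\int\phi\,de_F+\int(1_F-1_\Omega)(q\phi+\N\cdot\nabla\phi)\,w\,dx.
\end{equation}
Suppose $\vol(F\sd\Omega)<\infty$. Take $\phi=\chi(r/R)$ and let $R\to\infty$. Both sides converge to the \emph{relative energy}
\begin{equation}\label{EnergyEqn}
E(F)=e_F(\R^{n+1})+\int(1_F-1_\Omega)\,q\,w\,dx\in(-\infty,\infty].
\end{equation}
The left side of \eqref{CalibEqn} shows that a compactly supported change of $F$ alters $E$ and $P$ by the same amount. With \eqref{SubEqn} it also shows that
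\begin{equation}\label{ESubEqn}
E(F\cap G)+E(F\cup G)\leq E(F)+E(G).
\end{equation}
If $\Omega'\in\cE$, then $-E(\Omega')$ is the energy of $\Omega$ relative to $\Omega'$, which is not $-\infty$. So $E(\Omega')$ is finite, and changing the reference region $\Omega$ changes $E$ only by a constant.

Now let $U\supset\Omega$ be a smooth region with $H^E\geq0$ and $\vol(U\setminus\Omega)<\infty$; for instance, any element of $\cE$ containing $\Omega$. Define
$$
X(\Omega,U)=\{F:\Omega\subset F\subset U,\ E(F)<\infty\},
$$
with the metric $\vol(F\sd G)$. We call $F\in X(\Omega,U)$ \emph{locally minimizing} in an open set $O$ if each point of $O$ lies in a ball $B$ such that $E(F)\leq E(G)$ for all $G\in X(\Omega,U)$ with $F\sd G\Subset B$. When $O$ is omitted it is $\R^{n+1}$.

\begin{lem}\label{EnergyLem}
The space $X=X(\Omega,U)$ has the following properties.
\begin{enumerate}
\item $E$ is bounded below and has compact sublevel sets. Moreover, $F\mapsto e_F(O)$ is lower semicontinuous for every open set $O$.
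\item If $F_j\in X$ have bounded energy, then every weak limit of $\mu_{F_j}$ blows down to $\mu_K$. In particular, the elements of $X$ are conical.
\item If $F\in X$ is locally minimizing in $O$, then it minimizes $P$, without constraint, in a ball about each point of $O$. If $O=\R^{n+1}$, then $F\in\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
The volume integrals in \eqref{CalibEqn} and \eqref{EnergyEqn} are bounded and continuous on $X$. So (1) follows from the compactness and lower semicontinuity theorems for perimeter.

Replacing $\phi$ by $\phi/w$ in \eqref{CalibEqn} gives
$$
\Big|\int\phi\,d\mu_{F_j}-\int\phi\,d\mu_\Omega\Big|\leq C\|\phi\|_{C^1},
$$
with $C$ independent of $j$ and $\phi$. This passes to weak limits. Applying it to $\rho^n\phi(\rho\,\cdot)$ and letting $\rho\to0$ proves (2).

If $G$ differs from $F$ only in a small ball, then $(G\cup\Omega)\cap U$ lies in $X$. By Lemma \ref{CutLem} its energy is at most that of $G$. This proves the first claim in (3). The second follows from (2), \eqref{EntropyEqn} and Lemma \ref{RegLem}(2).
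\end{proof}

\begin{proof}[Proof of Proposition \ref{UpperProp}]
Let $U$ be given by Lemma \ref{BarrierLem}. By \eqref{ESubEqn}, $\Omega\cup\Omega'\in X(\Omega,U)$. Let $F$ minimize $E$ among the elements of $X(\Omega,U)$ that contain $\Omega'$. The proof of Lemma \ref{EnergyLem}(3), with $(G\cup\Omega\cup\Omega')\cap U$ as competitor, shows that $F\in\cE$. As $H^E>0$ on $\partial U$, the boundary of $F$ does not touch $\partial U$. Outward variations of $F$ are therefore admissible, and so $F\in\cE_S$.
\end{proof}

\section{Monotone mean curvature flow of low entropy}\label{FlowSec}

The next result is a variant of \cite[Proposition 5.1]{BW}. As there, the entropy bound excludes cylindrical singularities. Here one-sided minimization supplies the regularity at both finite and infinite time.

\begin{prop}\label{FlowProp}
Let $\Omega_+\in\cE$ and let $F\subset\Omega_+$ be a smooth conical region. Suppose that:
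\begin{enumerate}
\item $\partial F$ has no closed component and $\lambda[\partial F]<\Lambda_n^*$;
\item $H^E\leq0$ on $\partial F$, with equality outside a compact set;
\item every component of $\partial F$ on which $H^E\equiv0$ is stable.
\end{enumerate}
Then there is an $\Omega\in\cE_S$ with $F\subset\Omega\subset\Omega_+$ and $\Omega\sim F$.
\end{prop}

\begin{proof}
By Lemma \ref{EndsLem} and (R5), there is a maximal smooth flow $\{\partial F_t\}_{1\leq t<T}$ with $F_1=F$ whose curvature is bounded on compact time intervals. It stays embedded because its entropy is less than $2$. Set $D_s=t^{-1/2}F_t$, where $s=\log t$. These regions have uniform ends, and $\partial D_s$ moves with outward speed $-H^E$.

\emph{Step 1: Monotonicity.} The function $S=-(2tH+\x\cdot\n)$ on $\partial F_t$ is $2\sqrt t$ times this speed. It satisfies $(\partial_t-\Delta)S=|A|^2S$ (see \cite{Smoczyk}), grows at most linearly, and is nonnegative at $t=1$. Comparison with $-\epsilon e^{Ct}(r^2+2nt)$ gives $S\geq0$. So $D_s$ increases. By the strong maximum principle, each component of $\partial D_s$ either stays fixed or has positive speed for all $s>0$.

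Let $d$ be the signed distance to $\partial\Omega_+$ and let $m(s)=\sup_{\partial D_s}\max\{d,0\}$. Since the ends are uniform, $d\to0$ at infinity along $\partial D_s$, uniformly in $s$. If $m(s)$ is small and positive, it is therefore attained, and at such a point \eqref{DistEqn} gives
$$
\partial_sd\leq-\Delta d-\tfrac12\x\cdot\nabla d\leq Cd.
$$
As $m(0)=0$, Gronwall's inequality gives $m\equiv0$. Hence $D_s\subset\Omega_+$.

\emph{Step 2: One-sided minimization.} Fix a small $s_0>0$ and let $s>s_0$. The moving components foliate the closure of $D_s\setminus D_{s_0}$, and their unit normal $\mathbf{Y}$ satisfies $\Div(w\mathbf{Y})=wH^E\leq0$. For any ball $B$, the divergence theorem on $D_s\setminus G$ gives
\begin{equation}\label{OneSidedEqn}
P(D_s;B)\leq P(G;B)\quad\text{whenever }D_{s_0}\subset G\subset D_s\text{ and }D_s\setminus G\Subset B.
\end{equation}
Combine this with Lemma \ref{CutLem}(2) for $U=D_{s_0}$. It follows that each point is the center of a ball, independent of $s$, in which $D_s$ is inward minimizing.

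\emph{Step 3: Long time existence.} Suppose $T<\infty$. The ends are uniform, so the curvature blows up near some point $(x_0,T)$. By (R2) and (R3), a tangent flow there has the form $\sqrt{-t}\,\partial G$, where $G$ is a limit of rescalings of the $D_s$ and $\lambda[\partial G]<\Lambda_n^*$. By Step 2, $G$ is inward minimizing for area. So it is smooth by Lemma \ref{RegLem}, and the convergence is smooth by (R4).

In the limit, $S\geq0$ becomes $H\leq0$, so (R7) applies to each component of $\partial G$. None is a sphere, because $\partial F_t$ has no closed component. None is a cylinder, because $\lambda[\partial G]<\lambda[\mathbb{S}^{n-1}\times\R]$. Thus $\partial G$ is a hyperplane, which contradicts (R4).

\emph{Step 4: Convergence.} Let $\Omega=\bigcup_sD_s$. For every $R$, the integral $\int_0^\infty\int_{\partial D_s\cap B_R}|H^E|\,d\cH^n\,ds$ is the volume swept out in $B_R$, and so is finite. Hence $H^E\to0$ in $L^1_{loc}$ along some sequence $s_j\to\infty$. By (R1) and (R2), $\partial\Omega$ is $w$-stationary and $\lambda[\partial\Omega]<\Lambda_n^*$. By Step 2 and Lemma \ref{RegLem}, $\Omega$ is smooth.

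By (R2) and (R3), every limit of parabolic blow-downs of $\partial F_t$ equals $\sqrt t\,\partial\Omega$ at almost every time. So $D_s\to\Omega$ smoothly by (R4). Lemma \ref{IsotopyLem}(1) now shows that $\Omega\in\cE$, and that the class of $D_s$ is locally constant on $[0,\infty]$, where $D_\infty=\Omega$. Hence $\Omega\sim F$.

It remains to check stability. A component of $\partial\Omega$ that meets $\bar D_{s_0}$ is one of the fixed components, and so is stable by hypothesis. For the others it is enough to know \eqref{OneSidedEqn} for $s=\infty$. Given a competitor $G$ for $\Omega$, apply \eqref{OneSidedEqn} to $G\cap D_s$. By \eqref{SubEqn} this gives $P(G\cup D_s;B)\leq P(G;B)$. Now let $s\to\infty$.
\end{proof}

\section{Deformation of self-expanders that are not strict minimizers}\label{PushSec}

Let $\Omega_-\subset\Omega_+$ be elements of $\cE$, and write $X=X(\Omega_-,\Omega_+)$ and $W=\Omega_+\setminus\Omega_-$. An element $F\in X$ is a \emph{strict local minimizer} if $E(G)>E(F)$ for all $G\neq F$ in some neighborhood of $F$ in $X$. By the strong maximum principle, a connected piece of a self-expander lying between $\partial\Omega_-$ and $\partial\Omega_+$ is contained in either of them that it touches.

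\begin{prop}\label{PushProp}
Suppose that $\Omega_+\in\cE_S$ and that $\Omega_-$ is not a strict local minimizer in $X$. Then there is an $\Omega\in\cE_S$ with $\Omega_-\subsetneq\Omega\subset\Omega_+$ and $\Omega\sim\Omega_-$. In particular, this holds if $\Omega_+\in\cE_S$ and $\Omega_-\notin\cE_S$.
\end{prop}

\begin{proof}
An unstable component of $\partial\Omega_-$ is disjoint from $\partial\Omega_+$, so a small outward variation of it lowers $E$ within $X$. Thus the last claim follows from the first.

Define $d$, $\N$, $q$ and $E$ using $\Omega_-$, so that $E(\Omega_-)=0$. On $W$ we have $d\to0$ at infinity. By \eqref{DistEqn} there is therefore an $R$ with $q>0$ almost everywhere on $W\setminus B_R$. Fix $M>\sup|q|$. Choose smooth functions $h_j\geq0$, compactly supported in $B_R\setminus\bar\Omega_-$, that increase to $M$ on this set. Define
$$
E_j(F)=E(F)+\int_Fh_jw\,dx.
$$

\emph{Step 1: $E_j$ has a minimizer $F_j\neq\Omega_-$ in $X$.} By hypothesis, for every $\alpha>0$ the minimum of $E$ on $\{G\in X:\vol(G\setminus\Omega_-)\leq\alpha\}$ is attained at some $G\neq\Omega_-$. Let $\rho_j>0$ be the distance from $\spt h_j$ to $\Omega_-$, and suppose $x\in\spt h_j$ is a point of density of $G$. Compare $G$ with $G\setminus B_\rho(x)$ and use the isoperimetric inequality. This shows that $v(\rho)=|G\cap B_\rho(x)|$ satisfies $v^{n/(n+1)}\leq Cv'$ for almost every $\rho<\rho_j$. So $v(\rho_j)\geq c\rho_j^{n+1}$, with $c>0$ independent of $\alpha$, which is impossible for small $\alpha$. For such $\alpha$ we get $E_j(G)=E(G)\leq0=E_j(\Omega_-)$, and the claim follows.

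\emph{Step 2: $\partial F_j$ is a small graph.} Since $E_j(F_j)\leq0$,
$$
e_{F_j}(\R^{n+1})+\int_{F_j\setminus\Omega_-}(q+M1_{B_R})\,w\,dx\leq\int_W(M1_{B_R}-h_j)\,w\,dx\longrightarrow0.
$$
The function $q+M1_{B_R}$ is positive almost everywhere on $W$. Hence $F_j\to\Omega_-$ and, by \eqref{CalibEqn}, $\mu_{F_j}\to\mu_{\Omega_-}$.

Replacing a region $G$ by $(G\cup\Omega_-)\cap\Omega_+$ does not increase $\int_Gh_jw$. So, as in Lemma \ref{EnergyLem}(3), $F_j$ minimizes $E_j$ in small balls without constraint. Thus $\partial F_j$ is a weak solution of
$$
H^E=-h_j.
$$
These mean curvatures are locally uniformly bounded, so (R1) gives convergence in $C^1_{loc}$. By Lemma \ref{EndsLem} the $F_j$ have uniform ends. With elliptic regularity we conclude that, for large $j$, $\partial F_j$ is the normal graph of a smooth function $u_j$ on $\partial\Omega_-$, and $\|u_j\|_{C^1}\to0$. In particular, $F_j\sim\Omega_-$ and $\partial F_j$ has no closed component.

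\emph{Step 3: Proposition \ref{FlowProp} applies.} Let $\pi$ be the nearest point projection to $\partial\Omega_-$. The map $\x+(u_j\circ\pi)\N$ carries $\partial\Omega_-$ to $\partial F_j$. It is an $L_j$-bi-Lipschitz map of $\R^{n+1}$, with $L_j\to1$. A change of variables in the definition of entropy gives, for large $j$,
$$
\lambda[\partial F_j]\leq L_j^{2n}\lambda[\partial\Omega_-]<\Lambda_n^*.
$$
Now let $\Sigma$ be a component of $\partial F_j$ on which $h_j\equiv0$. If $\Sigma$ meets $\partial\Omega_+$, it is a component of $\partial\Omega_+$ and so is stable. Otherwise outward variations of $\Sigma$ are admissible. As $h_j\geq0$, we have $\nabla h_j=0$ on $\Sigma$, so the term $\int_Fh_jw$ does not contribute to the second variation. Thus $\Sigma$ is again stable. Proposition \ref{FlowProp}, applied to $F_j$, gives the required $\Omega$.
\end{proof}

\section{An elementary mountain pass theorem}\label{PassSec}

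We keep the notation $X$ and $W$ and treat the remaining case.

\begin{prop}\label{PassProp}
Let $\Omega_-\subsetneq\Omega_+$ be elements of $\cE_S$. If both are strict local minimizers in $X$, then $X$ contains a third element of $\cE$.
\end{prop}

Given $\delta>0$, cover $\R^{n+1}$ by $\R^{n+1}\setminus\bar B_{1/\delta}$ and finitely many open balls of radius $\delta$. We call these sets \emph{cells}, and let $m$ be their number. Two elements of $X$ differ by a \emph{move} if they agree outside one cell. A \emph{chain} is a finite sequence in $X$ whose consecutive terms differ by a move. For $c\in\R$, two elements of $\{E<c\}$ are in the same \emph{$c$-class} if a chain in $\{E<c\}$ joins them.

We need one cut-and-paste lemma.

\begin{lem}\label{GlueLem}
Suppose $F_j\to F$ in $X$ and $\limsup E(F_j)\leq c$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item If $E(F)<c$, then there are chains $F_j,F_j^1,\dots,F_j^m=F$ with $\lim_jE(F_j^i)<c$ for $1\leq i\leq m$.
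\item If $E(F)=c$ and $F$ is not locally minimizing, then there are $F^1_j$, differing from $F_j$ by a move, with $\lim_jE(F_j^1)<c$.
\end{enumerate}
In particular, every $c$-class is open and closed in $\{E<c\}$.
\end{lem}

\begin{proof}
We may assume that $e_{F_j}\to e_F+\sigma$ as measures on the compact space $\R^{n+1}\cup\{\infty\}$. Here $\sigma\geq0$ by Lemma \ref{EnergyLem}(1), and its total mass $|\sigma|$ satisfies $E(F)+|\sigma|\leq c$. We count $\infty$ as a point of the unbounded cell.

Shrink the cells slightly to a concentric cover $O_1,\dots,O_m$. By Fubini's theorem we can choose the radii and a subsequence so that the spheres $\partial O_i$ are null for $\sigma$, $\mu_F$ and every $\mu_{F_j}$, and so that $\cH^n((F_j\sd F)\cap\partial O_i)\to0$. Gluing $F$ to $F_j$ along these spheres then costs energy $o(1)$.

For (1), number the cells so that $\sigma(O_1)>0$ if $\sigma\neq0$. Let $F^i_j$ agree with $F$ on $O_1\cup\dots\cup O_i$ and with $F_j$ elsewhere. This is a chain, and
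$$
\lim_jE(F^i_j)=E(F)+|\sigma|-\sigma(O_1\cup\dots\cup O_i).
$$
The right side is less than $c$ whether or not $\sigma$ vanishes.

In (2) we have $\sigma=0$. There is a $G\in X$ with $E(G)<c$ and $F\sd G$ compactly contained in a cell, and we may arrange that $F\sd G\Subset O_1$. Let $F_j^1$ agree with $G$ on $O_1$ and with $F_j$ elsewhere. Then $E(F^1_j)\to E(G)$.

Finally, (1) shows that the $c$-classes are open in $\{E<c\}$. As they partition this set, they are also closed in it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PassProp}]
Suppose that $X\cap\cE=\{\Omega_-,\Omega_+\}$. By Lemma \ref{EnergyLem}(3), no other element of $X$ is locally minimizing. By hypothesis and Lemma \ref{EnergyLem}(1), there are $\alpha\in(0,\vol(W))$ and $\gamma>0$ such that, for $F\in X$ and each choice of sign,
\begin{equation}\label{GapEqn}
E(F)\geq E(\Omega_\pm)+\gamma\quad\text{whenever }\alpha/2\leq\vol(F\sd\Omega_\pm)\leq\alpha.
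\end{equation}
Take $\delta$ so small that $\vol(W\cap O)<\alpha/2$ for every cell $O$. Let
$$
c=c(\delta)=\inf\{a:\text{a chain in }\{E<a\}\text{ joins }\Omega_-\text{ to }\Omega_+\}.
$$
Every chain from $\Omega_-$ to $\Omega_+$ meets both shells in \eqref{GapEqn}, so $c\geq E(\Omega_\pm)+\gamma$. The path $\Omega_-\cup(\Omega_+\cap B_\rho)$, $0\leq\rho\leq\infty$, is continuous in $X$. By \eqref{ThinEqn} it lies in $\{E<c_0\}$ for some $c_0$, and by Lemma \ref{GlueLem} it stays in one $c_0$-class. Hence $c\leq c_0$, where $c_0$ does not depend on $\delta$.

From now on, class means $c$-class. Since chains are finite, $\Omega_-$ and $\Omega_+$ lie in different classes.

\emph{Step 1: There is an $\eta\in(0,\gamma)$ such that every element of $\{E<c+\eta\}$ differs by a move from an element of $\{E\leq c-\eta\}$.}

If not, there are counterexamples $F_j$ for $\eta=1/j$. A subsequence converges to some $F$ with $E(F)\leq c$. If $E(F)=c$, then $F\neq\Omega_\pm$, so $F$ is not locally minimizing. Thus one of the two parts of Lemma \ref{GlueLem} applies, and the regions $F_j^1$ give a contradiction.

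\emph{Step 2: There is a chain $F,F',G',G$ in $\{E\leq c\}$ whose endpoints lie in $\{E<c\}$ and belong to different classes.}

For large $j$, join $\Omega_-$ to $\Omega_+$ by a chain in $\{E<c+1/j\}$. By Step 1, each interior term can be lowered into $\{E\leq c-\eta\}$ by a move, and $\Omega_\pm$ already lie there. Two consecutive lowered terms belong to different classes. This gives a chain $F_j,F_j',G_j',G_j$ in $\{E<c+1/j\}$ whose endpoints lie in $\{E\leq c-\eta\}$ and in different classes.

Pass to a subsequence along which the three moves use the same cells and all four terms converge. The limit is a chain in $\{E\leq c\}$. Its endpoints are in different classes because classes are open.

\emph{Step 3: Let $Z_\delta$ be the closure of the union of these three cells. Outside $Z_\delta$, the boundary of $F$ is $w$-stationary and its regular part is stable.}

The four regions agree outside $Z_\delta$. Suppose that $E(F)$ could be lowered within $X$ by a change of arbitrarily small volume, compactly supported outside $Z_\delta$. Make the same change in all four regions. Their energies drop by the same amount, so we obtain a chain in $\{E<c\}$. As classes are open, its endpoints remain in the classes of $F$ and $G$. This contradicts Step 2.

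So $F$ is locally minimizing outside $Z_\delta$, and $\partial F$ is $w$-stationary there by Lemma \ref{EnergyLem}(3). A component of the regular part that meets $\partial\Omega_\pm$ is contained in it, and so is stable. Any other component can be varied within $X$, and so is stable by the previous paragraph.

\emph{Step 4: Write $F_\delta,G_\delta$ for $F,G$. Along a sequence $\delta\to0$, the regions $F_\delta$ converge to $\Omega_-$ or to $\Omega_+$.}

Since $E(F_\delta)\leq c_0$, we can choose the sequence so that $F_\delta\to\Omega\in X$ and the varifolds $\partial F_\delta$ converge. We may also assume that each of the three cells shrinks to a point or leaves every compact set. Let $Z$ be the finite set of limit points, and let $V$ be the limit varifold with any mass on $Z$ discarded. Away from $Z$, it is integral and $w$-stationary.

The points of $Z$ are removable. Indeed, let $z\in Z$ and $\mathbf{y}=\x-z$. Let $\phi\geq0$ and $\beta$ be functions of $|\mathbf{y}|$, where $\phi$ has small support and $\beta$ vanishes near $0$ and increases to $1$. Then $\Div_V(\beta\phi\mathbf{y})\geq\beta\Div_V(\phi\mathbf{y})$. Using stationarity and letting $\beta\uparrow1$ gives
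$$
\int\Div_V(\phi\mathbf{y})\,d\mu_V\leq C\int\phi|\mathbf{y}|\,d\mu_V.
$$
As in the monotonicity formula, this implies that $e^{C\rho}\rho^{-n}\mu_V(B_\rho(z))$ is nondecreasing for small $\rho$. So $\mu_V(B_\rho(z))=O(\rho^n)$. Cutting off a vector field in $B_\rho(z)$ thus changes the first variation by $O(\rho^{n-1})$, and $V$ is $w$-stationary in $\R^{n+1}$.

By Lemma \ref{EnergyLem}(2) and \eqref{EntropyEqn}, $\lambda[V]<\Lambda_n^*$. Hence $V=\partial\Omega$ by (R2). By (R1) and Step 3, its regular part is stable away from $Z$. Lemma \ref{RegLem}(1) gives $\Omega\in\cE$, so $\Omega$ is $\Omega_-$ or $\Omega_+$. By symmetry we may assume that $\Omega=\Omega_-$.

\emph{Step 5: For small $\delta$, both $F_\delta$ and $G_\delta$ are in the class of $\Omega_-$.}

Define $d$ and $\N$ using $\Omega_-$. For small $\epsilon>0$ let
$$
T_\epsilon=\Omega_+\cap\Big(\{d<\epsilon\}\cup\bigcup_{z\in Z}B_\epsilon(z)\Big).
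$$
The measure $e_{T_\epsilon}$ has three contributions. That of the level set $\{d=\epsilon\}$ is zero, since its normal is $\N$. That of the spheres is $O(\epsilon^n)$. That of $\partial\Omega_+$ tends to $e_{\Omega_+}(\partial\Omega_-\cup Z)=0$. So $T_\epsilon\to\Omega_-$ and $E(T_\epsilon)\to E(\Omega_-)$ as $\epsilon\to0$.

Fix $\epsilon$ with $\vol(T_\epsilon\setminus\Omega_-)\leq\alpha$ and $E(T_\epsilon)<E(\Omega_-)+\gamma$. Let $D$ minimize $E$ among the elements of $X$ that contain $T_\epsilon$ and lie within distance $\alpha$ of $\Omega_-$. By \eqref{GapEqn}, $\vol(D\setminus\Omega_-)<\alpha/2$.

The closure of $\Omega_+\setminus T_\epsilon$ is compact and disjoint from $\bar\Omega_-\cup Z$. By (R1), the supports of $\partial F_\delta$ converge to $\partial\Omega_-$ away from $Z$. So, for small $\delta$, a fixed neighborhood of this compact set misses both $Z_\delta$ and $\spt\mu_{F_\delta}$. Since $F_\delta\to\Omega_-$, and $G_\delta=F_\delta$ outside $Z_\delta$, it follows that $F_\delta$ and $G_\delta$ are contained in $T_\epsilon\subset D$.

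It remains to show that a class with an element contained in $D$ must contain $\Omega_-$. Classes are closed in $\{E<c\}$, so among the elements of this class contained in $D$ there is one, $Q$, of least energy. Suppose a move takes $Q$ to a region $Q'$ with $E(Q')<E(Q)$. Then $Q'\setminus D$ lies in one cell, so $Q'\cup D$ is a competitor for $D$. By \eqref{ESubEqn},
$$
E(Q'\cap D)\leq E(Q')+E(D)-E(Q'\cup D)\leq E(Q')<E(Q).
$$
But $Q'\cap D$ also differs from $Q$ by a move, which contradicts the choice of $Q$. So $Q$ is locally minimizing. As $Q\subset D\neq\Omega_+$, we conclude that $Q=\Omega_-$.

This proves Step 5, which contradicts Step 2.
\end{proof}

\section{Proof of main theorems}\label{ProofSec}

The last ingredient is compactness.

\begin{lem}\label{CompactLem}
Every sequence in $\cE_S$ has a subsequence that converges smoothly to an element of $\cE_S$ and is eventually equivalent to it.
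\end{lem}

\begin{proof}
By \eqref{EntropyEqn}, (R1) and (R2), a subsequence converges to a region whose boundary is $w$-stationary, has entropy less than $\Lambda_n^*$, and has stable regular part. This region is smooth by Lemma \ref{RegLem}, and the convergence is smooth by (R1). Now apply Lemmas \ref{EndsLem} and \ref{IsotopyLem}(1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{AllThm}]
By Lemma \ref{IsotopyLem}(2), we have to show that $\Omega_1\sim\Omega_2$. By Proposition \ref{UpperProp}, both lie in some $\Omega_3\in\cE_S$. By Proposition \ref{PushProp}, each is equivalent to an element of $\cE_S$ contained in $\Omega_3$. So it suffices to prove that nested elements of $\cE_S$ are equivalent.

Suppose not. By Lemma \ref{CompactLem}, among the inequivalent pairs $\Omega_-\subset\Omega_+$ in $\cE_S$ there is one that minimizes $\int_{\Omega_+\setminus\Omega_-}e^{-r^2}dx$. Let $X=X(\Omega_-,\Omega_+)$. A third element of $X\cap\cE_S$ would be inequivalent to one of $\Omega_\pm$, and would form a smaller pair with it. Hence
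$$
X\cap\cE_S=\{\Omega_-,\Omega_+\}.
$$

If $\Omega_-$ were not a strict local minimizer in $X$, then Proposition \ref{PushProp} would give $\Omega_-\sim\Omega_+$. By symmetry the same is true of $\Omega_+$. So both are strict local minimizers, and Proposition \ref{PassProp} gives a third element $\Omega_0\in X\cap\cE$, necessarily unstable.

Apply Proposition \ref{PushProp} to $\Omega_0\subset\Omega_+$. The stable region it produces can only be $\Omega_+$, so $\Omega_0\sim\Omega_+$. Its mirror image gives $\Omega_0\sim\Omega_-$. Thus $\Omega_-\sim\Omega_+$, a contradiction.
\end{proof}

\end{document}
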